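\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{vanishing}{Vanishing theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Bs}{Bs}
\title{A short proof of Kawachi's freeness theorem on normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kawachi's criterion for the freeness of $|K_Y+\rup M|$ at a point
of a normal surface without classifying singularities and without inverting
intersection matrices. The reason is that the coefficients of an auxiliary
boundary decrease along the exceptional curves. The proof gives a slightly
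stronger theorem.
\end{abstract}

\maketitle

\subsection*{Contents}\mbox{}

0. Introduction.

1. The coefficients of the exceptional curves.

2. The main theorem.

3. The proof of the main theorem.

\subsection*{Notation}\mbox{}

\begin{tabular}{ll}
$\rup D$, $\rdown D$ & $D$ with its coefficients rounded up, rounded down\\
$\{D\}$ & $D-\rdown D$\\
$f^{-1}D$, $f^*D$ & strict transform, Mumford's pull-back\\
$p_a$ & arithmetic genus\\
$\Bs|L|$ & base locus of $|L|$
\end{tabular}

\section{Introduction}

Fix a point $y$ on a normal projective surface $Y$ over $\C$, or more
generally on a compact normal algebraic space of dimension two. Pull-backs
and intersection numbers of $\Q$-Weil divisors are those of Mumford
\cite{Mu}. Let $M$ be a nef $\Q$-Weil divisor with $M^2>0$, put
\[
 B=\rup M-M,\qquad L=K_Y+\rup M,
\]
and assume that $L$ is Cartier. Continuing \cite{EL}, \cite{ELM} and
\cite{KM}, Kawachi obtained the following criterion.

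\begin{theorem}[{\cite[Theorem 1]{Ka}}]\label{kawachi}
With $\delta$ and $\delta'$ as below, suppose that $M^2>\delta$ and that
every irreducible curve $C$ through $y$ has $M\cdot C\ge\delta'$. Then
$y\notin\Bs|L|$.
\end{theorem}

\subsection*{The numbers $\delta$ and $\delta'$}
Let $f\colon X\to Y$ be the minimal resolution of all the singular points,
followed by the blow-up of $y$ if $y$ is smooth. Take $K_Y=f_*K_X$, and write
\[
 F=f^{-1}(y)=E_1\cup\dots\cup E_n,\qquad \Theta=f^*(K_Y+B)-K_X .
\]
Let $e_j$ be the coefficient of $E_j$ in $\Theta$, and put
$\Delta_B=\sum e_jE_j$. Let $Z$ be the fundamental cycle of $y$. We need to
know only that $Z$ is supported on $F$ and that $Z\ge\sum E_j$.

As in \cite{Ka}, we call $(Y,B)$ \emph{log-terminal} at $y$ if all $e_j<1$.
The point $y$ is \emph{of type $A_n$} if $F$ is a chain of smooth rational
curves, which we then number from one end to the other. A smooth point
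counts as type $A_1$.

\begin{definition}
If $(Y,B)$ is not log-terminal at $y$, then $\delta=\delta'=0$. If it is, then
\begin{align*}
 \delta&=\inf\{-(Z-\Delta_B+x)^2\mid
   x\ge0\text{ a $\Q$-divisor supported on }F\},\\
 \delta'&=\begin{cases}
  1-\max\{e_1,e_n\}&\text{for type }A_n,\\
  \text{an arbitrary positive number}&\text{for type }D_n,\\
  0&\text{in the remaining cases.}
 \end{cases}
\end{align*}
\end{definition}

The value of $\delta'$ will be used only for type $A_n$.

\begin{remarks}
(1) The outline of our proof is that of Ein--Lazarsfeld \cite{EL},
Ma\c sek \cite{Ma} and Kawachi \cite{Ka}. One enlarges the boundary until
some curve has coefficient one, and lifts a section from that curve. The
argument at a point which is not log-terminal is the one in \cite{Ma};
see also \cite{ELM}. Ma\c sek's criterion at log-terminal points has
stronger numerical hypotheses than Theorem~\ref{kawachi}.

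(2) To reach the value $\delta'$, the proof in \cite{Ka} quotes the
classification of log-canonical pairs (Lemma 10 there). It then separates
the two ends of the chain, and treats the harder end by determinant formulas
and estimates derived from them (Proposition 12, Lemma 13, Claim 14).
Lemma~\ref{chain} below replaces all of this, and needs only the adjunction
formula. We also do without the reduction to a single singular point, the
second form of the vanishing theorem, and Hartshorne's theorem on Gorenstein
curves.

(3) Two familiar ideas make this possible. One is the standard tie-breaking
by an ample divisor. The other is the convexity of discrepancies along a
resolution graph, as used in \cite{Al}. The shape of $F$ in
Lemma~\ref{chain} is known from the classification in \cite{Ky} and
\cite{Al}, and the inequality there is an elementary instance of inversion
of adjunction. Our observation is that this inequality, applied to the
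enlarged boundary, gives Kawachi's bound at once.

(4) Other criteria on normal surfaces have been obtained with further tools.
Langer \cite{La} uses reflexive sheaves of rank two and gets sharper
estimates; for this work we rely on the accounts in \cite{Kk} and \cite{En}.
Kakimi \cite{Kk} recovers Langer's bound at cyclic quotient points by
weighted blow-ups. Enokizono \cite{En} uses an integral Zariski
decomposition. Fujino \cite{Fu} uses quasi-log schemes, with the uniform
bounds $4$ and $2$ in place of $\delta$ and $\delta'$. Our aim is a simple
proof, and we make no claim to the best constants.
\end{remarks}

Section 1 contains the lemma on the exceptional curves. Section 2 states a
stronger form of Theorem~\ref{kawachi} and deduces Theorem~\ref{kawachi}
from it. Section 3 proves the stronger form.

\section{The coefficients of the exceptional curves}

\subsection{}\label{setup}
The surface $X$ is projective, as is every smooth compact algebraic space of
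dimension two. Since $Y$ is normal, $F$ is connected and
$H^0(X,f^*L)=H^0(Y,L)$. The divisor $f^*M$ is nef and big, and
\[
 f^*L=K_X+\Theta+f^*M .
\]

The divisor $\Theta-f^{-1}B$ is exceptional. On a curve $E$ over a singular
point its degree is $-(K_X+f^{-1}B)\cdot E$, which is $\le0$ because the
resolution is minimal. By negative definiteness it is effective over that
point. Thus \emph{all coefficients of $\Theta$ are nonnegative, except
possibly $e_1$ when $y$ is smooth.}

\subsection{}
The next lemma is all the local geometry that we need.

\begin{lemma}\label{chain}
Let $S\not\subset F$ be an irreducible curve on $X$ which meets $F$. Let
\[
 \Lambda=S+\sum_{j=1}^n\theta_jE_j+G
\]
be a $\Q$-divisor, where all $\theta_j<1$ and $G\ge0$ has no component in
$F$. If $y$ is singular, assume also that all $\theta_j\ge0$. Suppose that
$(K_X+\Lambda)\cdot E_j<0$ for all $j$.

Then $y$ is of type $A_n$. With a suitable numbering of the chain,
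$S\cdot E_1=1$ and
\[
 \theta_1>\theta_2>\dots>\theta_n>0 .
\]
\end{lemma}

\begin{proof}
Put $E_0=S$ and $\theta_0=1$. For $j\ge1$, the \emph{neighbours} of $E_j$ are
the curves $E_i$ with $0\le i\le n$ and $i\ne j$, each counted
$E_i\cdot E_j$ times. Let $\sigma_j\ge0$ be the sum of their coefficients
$\theta_i$, and let $w_j=-E_j^2>0$. Since
$K_X\cdot E_j=2p_a(E_j)-2+w_j$ and $G\cdot E_j\ge0$, the hypothesis gives
\begin{equation}\label{adj}
 2p_a(E_j)+w_j(1-\theta_j)+\sigma_j<2 .
\end{equation}
Hence $p_a(E_j)=0$, so $E_j$ is a smooth rational curve.

If $y$ is smooth, then $n=w_1=1$ and \eqref{adj} reads
$S\cdot E_1<1+\theta_1$. This forces $S\cdot E_1=1$ and $\theta_1>0$.

If $y$ is singular, then $w_j\ge2$ by minimality, and \eqref{adj} gives
\begin{equation}\label{concave}
 \sigma_j<2\theta_j .
\end{equation}
In particular $\theta_j>0$. Every neighbour $E_i$ of $E_j$ has
$\theta_i>\theta_j/2$. This is clear for $i=0$, and for $i\ge1$ it follows
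from $\theta_j\le\sigma_i<2\theta_i$. So \eqref{concave} implies:
\begin{quote}
if $E_j$ has a neighbour with coefficient greater than $\theta_j$, then it
has at most one further neighbour, and that one has coefficient less than
$\theta_j$.
\end{quote}
Let $E_1$ be a component of $F$ which meets $E_0$. As $\theta_0>\theta_1$,
the statement applies to $E_1$. If there is a further neighbour, call it
$E_2$; the statement now applies to $E_2$, and so on. We obtain a chain
$E_0,E_1,\dots,E_m$ with strictly decreasing coefficients, in which
consecutive curves have intersection number one and $E_1,\dots,E_m$ have no
other neighbours. Since $F$ is connected, $m=n$.
\end{proof}

\section{The main theorem}

\subsection{}
It is enough to test $M$ against one component of $F$, and any component may
be chosen.

\begin{theorem}\label{main}
Let $E=E_k$ be a component of $F$, and put $a=1-e_k$. Assume that
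\begin{enumerate}
\item[(a)] $f^*M-aE$ is big;
\item[(b)] if $y$ is of type $A_n$, then $M\cdot C\ge a$ for every
irreducible curve $C$ through $y$.
\end{enumerate}
Then $y\notin\Bs|L|$.
\end{theorem}

\subsection{}
We check that this contains Kawachi's theorem.

\begin{proof}[Proof of Theorem~\ref{kawachi}]
If $(Y,B)$ is not log-terminal at $y$, choose $k$ with $e_k\ge1$. Then
$a\le0$, so (a) and (b) hold because $M$ is nef and big.

Otherwise choose $x\ge0$ such that $\Gamma=Z-\Delta_B+x$ satisfies
$M^2>-\Gamma^2$. For $P=f^*M-\Gamma$ we have
\[
 P^2=M^2+\Gamma^2>0,\qquad P\cdot f^*M=M^2>0 .
\]
As $f^*M$ is nef, the second inequality gives $h^0(K_X-mP)=0$ for large
divisible $m$. By the first and Riemann--Roch, $P$ is big. Now
\[
 \Gamma\ge\sum_j(1-e_j)E_j\ge(1-e_k)E_k ,
\]
so (a) holds for every $k$. If $y$ is not of type $A_n$, condition (b) is
empty. If it is, choose $k\in\{1,n\}$ with $1-e_k=\delta'$; then (b) is the
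hypothesis on curves.
\end{proof}

Since (a) holds for every $k$ in the log-terminal case,
Theorem~\ref{kawachi} remains true with $\delta'=1-\max_j e_j$ for type
$A_n$, and with $\delta'=0$ for type $D_n$.

\section{The proof of the main theorem}

\subsection{}
We use the Kawamata--Viehweg theorem in its usual form for surfaces, which
has no normal crossing hypothesis (\cite{Sa}, \cite[Lemma 1.1]{EL}).

\begin{vanishing}
If $R$ is a nef and big $\Q$-divisor on a smooth complex projective surface
$X$, then $H^1(X,K_X+\rup R)=0$.
\end{vanishing}

\begin{lemma}\label{lift}
Let $\Lambda$ be a $\Q$-divisor on $X$ such that $R=f^*L-K_X-\Lambda$ is nef
and big. Suppose that $\rdown\Lambda=S+N$, where $S$ and $N$ are effective
integral divisors and $N$ is disjoint from $F$. If $\OO_S(f^*L-N)$ has a
section which is nonzero at some point $p\in S\cap F$, then
$y\notin\Bs|L|$. Such a section exists whenever $S\neq0$ is supported on
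$F$.
\end{lemma}

\begin{proof}
We have $K_X+\rup R=f^*L-N-S$. By the vanishing theorem the section extends
to a section of $\OO_X(f^*L-N)$. Since $p\notin N$, its image in
$H^0(X,f^*L)=H^0(Y,L)$ is nonzero at $y$.

If $S$ is supported on $F$, then $S$ misses $N$ and maps into an
infinitesimal neighbourhood of $y$, where $L$ is trivial. So
$\OO_S(f^*L-N)$ is trivial.
\end{proof}

\subsection{}
We begin the proof of Theorem~\ref{main}. Suppose first that some
$e_j\ge1$. Then $\Theta\ge0$ by \ref{setup}. The divisor $\rdown\Theta$ is
exceptional, because $\rdown B=0$, and its part $S$ over $y$ is nonzero.
Lemma~\ref{lift} applies with $\Lambda=\Theta$ and $R=f^*M$.

\subsection{}
Suppose now that all $e_j<1$. Then $a>0$, and every irreducible curve which
meets $F$ has coefficient less than $1$ in $\Theta$.

A big $\Q$-divisor is the sum of an ample and an effective one, and
ampleness is preserved by small changes of coefficients
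\cite[2.2.7 and 1.3.7]{Lz}. So by (a) there are $\Q$-divisors $H$ and $D$
with
\begin{equation}\label{dec}
 f^*M=H+D,\qquad H\text{ ample},\qquad D\ge0,\qquad d>a,
\end{equation}
where $d$ is the coefficient of $E$ in $D$. Let $c$ be the largest number
such that every irreducible curve meeting $F$ has coefficient at most $1$ in
\[
 \Lambda=\Theta+cD .
\]
Then $c$ is rational and $0<c\le a/d<1$. Choose a curve $S$ which meets $F$
and has coefficient $1$ in $\Lambda$. If there are other such curves, move a
small positive multiple of each from $D$ to $H$. This preserves \eqref{dec}
and the value of $c$, so we may assume that $S$ is the only one. The divisor
\[
 R=f^*L-K_X-\Lambda=(1-c)f^*M+cH
\]
is ample.

\medskip
\noindent\emph{Case 1: $S\subset F$.}
Here $\Lambda\ge0$ by \ref{setup}, since $S=E_1$ if $y$ is smooth. So
$\rdown\Lambda=S+N$ with $N\ge0$ disjoint from $F$, and Lemma~\ref{lift}
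gives $y\notin\Bs|L|$.

\medskip
\noindent\emph{Case 2: $S\not\subset F$.}
We have $(K_X+\Lambda)\cdot E_j=-R\cdot E_j<0$ for all $j$. Together with
\ref{setup}, this shows that Lemma~\ref{chain} applies to $\Lambda$; we use
its notation and numbering. All $\theta_j$ are positive, so again
$\rdown\Lambda=S+N$ with $N\ge0$ disjoint from $F$.

The point $y$ is of type $A_n$, so (b), applied to the curve $f(S)$, gives
\[
 R\cdot S\ge(1-c)a .
\]
Also $\theta_1$ is the largest of the $\theta_j$. Comparing it with the
coefficient of $E$, we get
\[
 \theta_1\ge1-a+cd>1-(1-c)a .
\]
Now $\rup R=R+\{\Lambda\}$, where $\{\Lambda\}\ge\theta_1E_1$ and $S$ is not
a component of $\{\Lambda\}$. Adding the two inequalities, we find
\[
 \rup R\cdot S\ge R\cdot S+\theta_1>1 .
\]

Since $S\cdot E_1=1$, the point $p=S\cap E_1$ is a smooth point of $S$. Put
$\mathcal A=\OO_S(\rup R)$. By adjunction,
$\OO_S(f^*L-N)=\omega_S\otimes\mathcal A$. The line bundle
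$\mathcal A^{-1}(p)$ has negative degree on the integral curve $S$, so Serre
duality gives
\[
 H^1(S,\omega_S\otimes\mathcal A(-p))=H^0(S,\mathcal A^{-1}(p))^\vee=0 .
\]
Hence $\omega_S\otimes\mathcal A$ has a section which is nonzero at $p$, and
Lemma~\ref{lift} gives $y\notin\Bs|L|$. \qed

\end{document}
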